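\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Learning Smoothed Poisson Multinomial Distributions\\ in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson Multinomial Distribution (PMD) is the law of a sum of $n$ independent random vectors with values in $\{0,e_1,\dots,e_k\}$. The case $k=1$ is the Poisson Binomial Distribution. PMDs can be learned in total variation distance from a number of samples independent of $n$, but the known algorithms take time exponential in the dimension $k$.

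We remove the exponential dependence for every PMD in which each summand, with probability $\gamma$, is drawn from a known noise distribution. For example, it suffices that each summand is zero with probability at least $\gamma$. The parameters are otherwise arbitrary. Our algorithm outputs an $\eps$-accurate sampler using $\exp((\log(k/\eps)/\gamma)^{O(1)})$ samples and, up to a factor $\poly(\log n)$, the same number of bit operations. This is quasi-polynomial even for inverse polylogarithmic $\gamma$.

Two lower bounds accompany the algorithm. First, \emph{proper} learning is NP-hard already for $\gamma=1/2$. Second, for $\gamma\le k^{-3}$, and in particular without noise, no fixed list of $\exp(k^{1/5})$ bounded statistics, known to accuracy $\exp(-k^{1/5})$, determines a PMD even approximately. Thus an algorithm based on moments must have a power of $1/\gamma$ in its exponent.
\end{abstract}

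\section{Introduction}

Imagine a transit authority that runs $k$ stations in a city of $n$ commuters. Each morning commuter $i$, independently of everyone else, enters station $y$ with probability $p_i(y)$ or stays at home. The turnstiles record only the $k$ totals. The planners want a simulator: a program whose output no test can tell apart from the totals of a real morning. They cannot simulate the stations separately, since a commuter who enters one station is missing from the others. \emph{Can a simulator be built efficiently when there are thousands of stations?} We show that quasi-polynomial time is enough, provided that everyone stays at home once in a while.

A \emph{Poisson Multinomial Distribution} (PMD) of order $n$ and dimension $k$ is the law of
\[X=\sum_{i=1}^n X_i,\]
where the $X_i$ are independent and take values in $\{e_0,e_1,\dots,e_k\}$. Here $e_0=0$ and $e_1,\dots,e_k$ is the standard basis of $\R^k$. We write $p_i(y)=\Pr[X_i=e_y]$, and we think of summand $i$ as throwing a ball into one of the \emph{categories} $0,\dots,k$. A learner receives $n,k,\eps$ and independent draws from $X$. With probability at least $9/10$ it must output a \emph{sampler}, that is, a randomized program whose output $\hat X$ satisfies $\dtv(X,\hat X)\le\eps$. A learner is \emph{proper} if it outputs the parameters of a PMD $\hat X$.

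For $k=1$, Daskalakis, Diakonikolas and Servedio \cite{DDS} showed that $\poly(1/\eps)$ samples and $\poly(1/\eps)\log n$ time suffice. For general $k$, the number of samples needed is $\poly(k/\eps)$ \cite{DKT}, but the best running time is $(k\log(k/\eps))^{O(k)}\eps^{-2}\log n$ \cite{DKSpmd}. Daskalakis, De, Kamath and Tzamos \cite{DDKT} asked for an algorithm whose sample and time complexities are both polynomial in $k$ and $1/\eps$.

\subsection{Our results.}

We study this question when each summand is subject to a little noise.

\begin{definition}
Let $\rho$ be a distribution on $\{0,\dots,k\}$. A PMD is \emph{$(\gamma,\rho)$-smooth} if $p_i(y)\ge\gamma\rho(y)$ for all $i$ and all $0\le y\le k$. It is \emph{$\gamma$-lazy} if $p_i(0)\ge\gamma$ for all $i$, which is the case $\rho(0)=1$.
\end{definition}

Equivalently, one starts from an arbitrary PMD and rethrows each ball according to $\rho$ with probability $\gamma$. The summands need not be generic, separated, sparse or identifiable. We know of no earlier subexponential algorithm for this class, even for $0.99$-lazy PMDs with $n=k$. Throughout, $\eps\le1/10$.

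\begin{theorem}[\bf Main Theorem]\label{thm:main}
Let $X$ be an unknown $(\gamma,\rho)$-smooth PMD of order $n$ and dimension $k$. There is an algorithm that, given $n,k,\eps,\gamma,\rho$, takes
\[Q=\exp\Big(\big(\log(k/\eps)/\gamma\big)^{O(1)}\Big)\]
samples from $X$, performs $Q\cdot\poly(\log n)$ bit operations, and with probability at least $9/10$ outputs a sampler for a distribution $\hat X$ with $\dtv(X,\hat X)\le\eps$. The sampler obeys the same time bound.
\end{theorem}

A learner can rethrow balls by itself. So for \emph{every} PMD, the theorem learns in quasi-polynomial time the law of a random $99\%$ of the balls.

Our hypothesis is not a PMD. In one dimension, proper learning is possible in quasi-polynomial time \cite{DDS}. In high dimension it is intractable.

\begin{theorem}[\bf Proper learning is NP-hard]\label{thm:proper}
Suppose that $\frac12$-lazy PMDs can be properly learned in time $\mathcal T(k\log_2(n)/\eps)$, where $\mathcal T$ is nondecreasing and $\mathcal T(x)\le2^{x^{1/3}}$ for large $x$. The hypothesis may be any PMD of any order, given as a list of parameter vectors with multiplicities. Then {\sc Clique} on $k$-vertex graphs has a randomized algorithm with running time $\poly(k,\mathcal T(\poly(k)))$.
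\end{theorem}

Under the randomized Exponential Time Hypothesis, Theorems~\ref{thm:main} and~\ref{thm:proper} therefore separate proper from improper learning. Our last result explains the role of $\gamma$.

\begin{theorem}[\bf Fixed statistics do not suffice without noise]\label{thm:stat}
For every sufficiently large $k$ there is $n\le4k^2$ with the following property. Let $0\le\gamma\le k^{-3}$, let $\rho$ be arbitrary, and let $\mathcal F$ be any family of at most $\exp(k^{1/5})$ functions $f:\Z^k\to[-1,1]$. Then there are $(\gamma,\rho)$-smooth PMDs $X,X'$ of order $n$ such that
\[\dtv(X,X')\ge0.99\qquad\text{and}\qquad|\E f(X)-\E f(X')|\le\exp(-k^{1/5})\quad\text{for all }f\in\mathcal F.\]
\end{theorem}

For instance, two PMDs can be almost disjoint while all their moments of degree at most $k^{1/6}$ agree to within $\exp(-k^{1/5}/2)$. For $n\le4k^2$ our algorithm uses the data only through moments. Theorem~\ref{thm:stat} shows that every algorithm that relies on statistics chosen in advance has complexity $\exp(\gamma^{-\Omega(1)})$ at $\gamma=k^{-3}$.

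These results do not fully answer the question of \cite{DDKT}: our bounds are quasi-polynomial, and they require smoothness.

\subsection{Related work.}

The one-dimensional results of \cite{DDS} were extended to sums of independent integer random variables in \cite{DDOST,DKSsiirv,DLS}, and proper learning was made faster in \cite{DKSproper}. The PMD learners of \cite{DKT,DDKT,DKSpmd} enumerate either a cover or the effective support of the Fourier transform. Both sets are at least exponentially large in $k$. When the variance is large in every direction, a PMD is close to a rounded Gaussian \cite{VV,DDKT,DKSpmd} and is easy to learn. The difficulty comes from the categories that receive few balls.

Moment matching for PMDs goes back to Roos \cite{Roos} and is used in \cite{DKT,DKSpmd} to build covers. Such results say that PMDs with suitably matching moments are close. They do not show how to \emph{sample} efficiently given the moments, and Theorem~\ref{thm:proper} rules out fitting a PMD to them.

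Our sampler borrows from approximate counting. Probabilities under a PMD are values of matching polynomials \cite{HL}, which we analyze with Godsil's path tree \cite{Godsil}, as in \cite{BGKNT}. Evaluating a partition function from a few of its coefficients is Barvinok's method \cite{Barvinok}. In our setting the graph is unknown, and all vertices on one side must be matched, so the usual bounds for bounded activity do not apply.

Theorem~\ref{thm:proper} rests on the hardness of recognizing completely positive matrices \cite{DG}. We obtain an inverse polynomial gap from \cite{MS,Liu}, as Gharibian \cite{Gharibian} did for quantum separability. The hidden phases in Theorem~\ref{thm:stat} are akin to those of one-dimensional particle systems with bounded fluctuations \cite{AGL}, and to the hidden order of perturbed lattices \cite{KKT}. Masking one secret by others to defeat non-adaptive queries is an idea from \cite{KLNRS}.

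\subsection{Our approach.}

The core of the paper turns the low-degree moments of a lazy PMD into a sampler.

Suppose first that the PMD is \emph{flat}: no summand supplies more than a small share of the mean of any category. We generate the coordinates one at a time. The required ratios of probabilities are given by an entry of the inverse of a matrix indexed by a path tree. We have no useful lower bound on the spectrum of this matrix. But laziness gives the summands spare capacity, and we deduce a spectral gap \emph{for vectors supported near the root}. That is enough to truncate the Neumann series after polylogarithmically many terms, and these terms depend only on low-degree moments.

Next we reduce to the flat case. For each category we choose a threshold that only polylogarithmically many summands exceed, and we recover those summands from the moments. Deleting them would not help, because other summands would then dominate. Instead we simulate only the part of each summand that lies \emph{above} the thresholds. By laziness many of the recovered summands survive this step, and their truncated parts keep the remaining PMD flat. So one round of recovery suffices.

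Finally, we show that the categories with very large means are nearly Gaussian given all the others. This removes $n$ from the sample complexity.

\subsection{Preliminaries.}

\paragraph{Notation.} We write $[k]=\{1,\dots,k\}$, $|v|$ for the $\ell_1$ norm, and $v_A$ for the restriction of $v$ to the coordinates in $A$. The \emph{parameter vector} of summand $i$ is $p_i=(p_i(y))_{y\in[k]}$, and $p_i(A)=\sum_{y\in A}p_i(y)$. The mean of $X$ is $\mu=\sum_ip_i$ and its covariance is $\diag(\mu)-\sum_ip_ip_i^\top$. Its \emph{parameter moments} are
\[M(\alpha)=\sum_ip_i^\alpha,\qquad p_i^\alpha=\prod_{y\in[k]}p_i(y)^{\alpha_y},\qquad \alpha\in\Z_{\ge0}^k\setminus\{0\}.\]
We write $\sigma_j$ for the $j$th elementary symmetric polynomial. By Newton's identities, $\sigma_j$ is a polynomial of degree $j$ in the first $j$ power sums, and the absolute values of its coefficients sum to $1$. Real numbers and continuous random variables are represented with enough bits to make rounding errors negligible.

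\paragraph{Central limit theorem.} Let $\lfloor\cdot\rceil$ round each coordinate to the nearest integer.

\begin{theorem}[Theorem 1 of \cite{DDKT}]\label{thm:clt}
If a PMD $X$ of dimension $k$ has mean $\mu$ and covariance $\Sigma\succeq\lambda I$, then $\dtv(X,\lfloor\mathcal N(\mu,\Sigma)\rceil)=O(k^{7/2}\lambda^{-1/20})$.
\end{theorem}

\paragraph{Path trees.} Let $V$ be a finite set of balls. Give the complete bipartite graph between $[n]$ and $V$ weights $w_{iv}\ge0$. Let $W_j(V)$ be the sum, over matchings with $j$ edges, of the product of the edge weights, and put
\[\Phi_V(s)=\sum_jW_j(V)\,s^{|V|-j}.\]
The nodes of the \emph{path tree} rooted at $v\in V$ are the self-avoiding paths that start at $v$. Each path is joined to its one-step extensions by edges carrying the weight of the added step. A node is a \emph{ball node} or a \emph{summand node} according to its last vertex. Let $B$ have rows indexed by ball nodes and columns by summand nodes, with entry $\sqrt w$ for a tree edge of weight $w$ and $0$ elsewhere. Let $f_0$ be the indicator vector of the root. Godsil's identity \cite{Godsil}, in weighted bipartite form, states that for $s>0$,
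\begin{equation}\label{eq:godsil}
\Phi_{V\setminus v}(s)/\Phi_V(s)=\ip{f_0,(sI+BB^\top)^{-1}f_0}.
\end{equation}
Both sides unfold into the same continued fraction: the left by expanding at a vertex, and the right by taking Schur complements.

\section{Learning a smooth PMD in quasi-polynomial time}

In this section $L$ is an integer larger than a suitable absolute constant. It will be set to $\Theta(\log(k/\eps)/\gamma)$. A PMD is \emph{$L$-tame} if it is $(1/L)$-lazy, $k\le e^L$ and $|\mu|\le e^L$. Its order is unrestricted.

We say that a task can be done \emph{from the moments} if, for some constant $c$, it can be done in time $\exp(L^{O(1)})$ given any estimates of all $M(\alpha)$ with $|\alpha|\le L^c$ that are accurate to within $\exp(-L^c)$. The main step is the following.

\begin{proposition}\label{prop:core}
From the moments of an $L$-tame PMD $X$ one can sample a distribution within total variation distance $e^{-L}$ of $X$.
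\end{proposition}

Figure~\ref{fig:alg} outlines the algorithm for lazy PMDs. Sections~\ref{sec:flat} and~\ref{sec:reduce} prove Proposition~\ref{prop:core}. Section~\ref{sec:heavy} handles large means, and Section~\ref{sec:main} assembles the pieces for general $\rho$.

\begin{figure}[h]
\framebox{\begin{minipage}{0.96\textwidth}
{\tt Learn-Lazy-PMD}
\begin{enumerate}
\item Find a set $A$ of categories with polynomially bounded means, and a Gaussian rule $\Psi$ for generating the other coordinates from $X_A$ (Lemma~\ref{lem:heavy}).
\item Estimate the parameter moments of $X_A$ (Lemma~\ref{lem:est}).
\item Output the following sampler.
\begin{enumerate}
\item Compute thresholds and recover the summands that exceed them (Lemmas~\ref{lem:thr} and~\ref{lem:large}).
\item Simulate the parts of these summands above the thresholds, and update the moments.
\item Add a draw from the remaining flat PMD (Lemma~\ref{lem:flat}).
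\item Fill in the coordinates outside $A$ using $\Psi$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{The learning algorithm for lazy PMDs.}\label{fig:alg}
\end{figure}

\subsection{Sampling when $X$ is flat.}\label{sec:flat}

\begin{lemma}\label{lem:flat}
Let $X$ be $L$-tame and put $\tau=L^{-8}$. Suppose that $\mu_y\ge e^{-L}$ and $p_i(y)\le\tau\mu_y$ for all $i$ and all $y\in[k]$. Then from the moments one can sample a distribution within total variation distance $e^{-L}$ of $X$.
\end{lemma}

\begin{proof}
Put $s=e^{-3L}$ and $D=L^4$. Obtain $X^+$ from $X$ by adding an independent Poisson variable of mean $s\mu_y$ to each coordinate $y$. Then $\dtv(X,X^+)\le e^{-2L}$, and we aim to sample $X^+$.

\medskip\noindent{\bf Typical outcomes.}
Let $\pi_i(y)=p_i(y)/\mu_y\le\tau$ and $c_y=\lfloor\mu_y+L^2(1+\sqrt{\mu_y})\rfloor\le e^{2L}$. Put $a=1/(8L)$. Call $x\in\Z_{\ge0}^k$ \emph{typical} if for all $i$ and $y$,
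\[x_y\le c_y\qquad\text{and}\qquad\sum_{z\in[y]}x_z\pi_i(z)\le p_i([y])+a.\]
Bernstein's inequality gives $\Pr[X_y>c_y]\le e^{-L^2/2}$. The variable $\sum_{z\in[y]}X_z\pi_i(z)$ is a sum of independent variables in $[0,\tau]$, and its mean is $b=p_i([y])\le1$. It exceeds $b+a$ with probability at most
\[(10b/a)\exp(-a^2/(3\tau)).\]
For $b\ge a/10$ this follows from Bernstein's inequality, and for $b<a/10$ from the Chernoff bound $(eb/a)^{a/\tau}$. Since $\sum_ip_i([y])\le e^L$, a union bound shows, whatever $n$ is, that $X$ is atypical with probability at most $e^{-2L}$. So $X^+$ is atypical with probability at most $2e^{-2L}$.

\medskip\noindent{\bf Ratios of probabilities.}
Fix $y$, a prefix $x_1,\dots,x_{y-1}$ of a typical vector, and a value $x_y=t\in[c_y]$. Let $V$ consist of $x_z$ balls of type $z$ for each $z\in[y]$. Put $g_i=1-p_i([y])\ge1/L$. For a ball $v$ of type $z$, put $\pi_{iv}=\pi_i(z)$ and $w_{iv}=\pi_{iv}/g_i$. Since $\sqrt{\mu_y}\,\pi_i(y)\le\sqrt\tau$, we have $c_y\pi_i(y)\le p_i(y)+L^2(\tau+\sqrt\tau)\le p_i(y)+a$. Hence
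\begin{equation}\label{eq:loads}
\pi_{iv}\le\tau,\qquad\sum_i\pi_{iv}=1,\qquad\sum_{v\in V}\pi_{iv}\le1-g_i+\frac1{4L}.
\end{equation}
The generating function of $X^+_{[y]}$ is
$\exp\big(s\sum_{z\in[y]}\mu_z(u_z-1)\big)\prod_i\big(g_i+\sum_{z\in[y]}p_i(z)u_z\big)$.
Differentiating once for each ball and setting $u=0$ gives
\[\Pr[X^+_{[y]}=x_{[y]}]=\Phi_V(s)\cdot\prod_ig_i\cdot\prod_{z\in[y]}\frac{e^{-s\mu_z}\mu_z^{x_z}}{x_z!}.\]
Root the path tree at a ball $v$ of type $y$, and let $\Gamma=sI+BB^\top$. By \eqref{eq:godsil},
\begin{equation}\label{eq:ratio}
\frac{\Pr[X^+_y=t\mid x_1,\dots,x_{y-1}]}{\Pr[X^+_y=t-1\mid x_1,\dots,x_{y-1}]}=\frac{\mu_y}{tR},\qquad\text{where }R=\ip{f_0,\Gamma^{-1}f_0}.
\end{equation}
By \eqref{eq:loads}, the weights $w$ at each node sum to at most $L$. The adjacency matrix of the tree, with entries $\sqrt w$, is $U+U^\top$, where row $u$ of $U$ lists the children of $u$. The matrix $UU^\top$ is diagonal with entries at most $L$, so $\|B\|\le2\sqrt L$. Thus $sI\preceq\Gamma\preceq5LI$ and $1/(5L)\le R\le1/s$.

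\medskip\noindent{\bf A spectral gap near the root.}

\begin{claim}\label{cl:gap}
If $f$ is supported on ball nodes of depth at most $2D$, then $\|B^\top f\|^2\ge\|f\|^2/(16L)$.
\end{claim}

To prove this, take a summand node $o$ with last vertex $i$ and parent $u$. Let $u'$ range over its children, and let $\pi_{iu}$ refer to the last vertex of $u$. By the definition of $B$,
\[\sqrt{\pi_{iu}}\,f(u)=\sqrt{g_i}\,(B^\top f)(o)-\sum_{u'}\sqrt{\pi_{iu'}}\,f(u').\]
By \eqref{eq:loads}, $g_i/2+\sum_{u'}\pi_{iu'}\le1-1/(4L)$. So Cauchy--Schwarz gives
\[\pi_{iu}f(u)^2\le\Big(1-\frac1{4L}\Big)\Big(2(B^\top f)(o)^2+\sum_{u'}f(u')^2\Big).\]
Sum over all $o$. Each ball node occurs at most once as a child. A ball node $u$ in the support of $f$ has at most $D$ summands on its path, and every other summand gives a child of $u$. So the total coefficient of $f(u)^2$ on the left is at least $1-D\tau\ge1-1/(8L)$. Therefore
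\[\Big(1-\frac1{8L}\Big)\|f\|^2\le2\|B^\top f\|^2+\Big(1-\frac1{4L}\Big)\|f\|^2,\]
which proves the claim.

Let $N=I-\Gamma/(5L)$, so that $0\preceq N\preceq I$. For $f$ as in Claim~\ref{cl:gap},
$\|Nf\|^2\le\ip{f,Nf}\le(1-1/(80L^2))\|f\|^2$.
The vector $N^jf_0$ is supported at depth at most $2j$, so $\|N^Df_0\|\le e^{-L^2/160}$. Using $\Gamma^{-1}=\frac1{5L}\sum_{j<D}N^j+\Gamma^{-1}N^D$, we get
\begin{equation}\label{eq:trunc}
|R-R_D|\le e^{3L-L^2/160},\qquad\text{where }R_D=\frac1{5L}\sum_{j<D}\ip{f_0,N^jf_0}.
\end{equation}

\medskip\noindent{\bf Computing $R_D$ from the moments.}
The number $R_D$ is an explicit linear combination of $h_j=\ip{f_0,(BB^\top)^jf_0}$ for $j<D$. Expanding \eqref{eq:godsil} at $s=\infty$ gives the power series identity
\[\sum_jh_j(-u)^j=\frac{\sum_jW_j(V\setminus v)u^j}{\sum_jW_j(V)u^j}.\]
For nonempty $S\subseteq V$ let $\kappa(S)=\sum_i\prod_{v'\in S}w_{iv'}\in[0,L^{|S|}]$. M\"obius inversion on set partitions gives
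\[W_j(V)=\sum_{V'\subseteq V,\ |V'|=j}\ \ \sum_{\text{partitions }\mathcal P\text{ of }V'}\ \ \prod_{S\in\mathcal P}(-1)^{|S|-1}(|S|-1)!\,\kappa(S).\]
Since $|V|\le e^{3L}$, these formulas express $R_D$ as a polynomial of degree less than $D$ in the numbers $\kappa(S)$ with $|S|<D$. Its coefficients have absolute sum $\exp(O(DL))$, and it can be evaluated in time $\exp(L^{O(1)})$. So it suffices to know each $\kappa(S)$ to within $\exp(-L^6)$.

Suppose that $S$ has $\alpha_z$ balls of type $z$, and let $d=|S|$. Then
\[\kappa(S)=\sum_{j\ge0}\binom{d+j-1}{j}\,\mu^{-\alpha}\sum_ip_i^\alpha\,p_i([y])^j.\]
We have $\mu^{-\alpha}\sum_ip_i^\alpha\le1$, $p_i([y])\le(1-\frac1{2L})^2$, and $\binom{d+j-1}j(1-\frac1{2L})^j\le(2L)^d$. So the $j$th term is at most $(2L)^de^{-j/(2L)}$, and we may stop at $j=L^8$. The truncated sum is a linear combination of parameter moments of degree at most $D+L^8$, divided by $\mu^\alpha\ge e^{-DL}$. Its coefficients have absolute sum $\exp(L^{O(1)})$. Together with \eqref{eq:trunc}, this shows that $R$ can be computed from the moments to within a factor $\exp(\pm e^{-9L})$.

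\medskip\noindent{\bf The sampler.}
For $y=1,\dots,k$, estimate $R$ for each $t\in[c_y]$, clipping the estimates to $[1/(5L),1/s]$. Then draw $x_y\in\{0,\dots,c_y\}$ from the distribution whose consecutive ratios are the estimates of \eqref{eq:ratio}. Each typical $x$ is produced with probability at least
\[\exp\Big(-2e^{-9L}\sum_yc_y\Big)\Pr[X^+=x]\ge(1-2e^{-6L})\Pr[X^+=x].\]
So the output is within $2e^{-2L}+2e^{-6L}$ of $X^+$, and hence within $e^{-L}$ of $X$.
\end{proof}

\subsection{Sampling when $X$ is not flat.}\label{sec:reduce}

Let $X$ be $L$-tame, and put $K=L^{11}$ and $J=9K^2$. For each $y\in[k]$ we add $K$ new summands with parameter vector $e^{-4L}e_y$. This moves $X$ by at most $e^{-2L}$ in total variation distance and changes its moments by known amounts. In this subsection $X$ denotes the enlarged PMD. It is $(1/L)$-lazy and has $|\mu|\le2e^L$.

\begin{lemma}\label{lem:thr}
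From the moments one can compute thresholds $\theta_y\ge e^{-5L}$, $y\in[k]$, such that
\begin{enumerate}
\item[(i)] $\sum_i\min(p_i(y),\theta_y)\ge K\theta_y$, and
\item[(ii)] at most $J$ summands have $p_i(y)\ge\theta_y/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1\ge a_2\ge\cdots$ be the numbers $p_i(y)$, and let $t=\sum_{i\ge K}a_i\ge e^{-4L}$. We use the inequalities (cf.\ \cite{GS})
\[t/K\le\sigma_K(a)/\sigma_{K-1}(a)\le t.\]
The upper bound holds because the largest index in a $K$-set is at least $K$. The lower bound holds because $K\sigma_K=\sum_{|S|=K-1}\prod_{i\in S}a_i\cdot\sum_{i\notin S}a_i\ge t\sigma_{K-1}$. Both $\sigma_K$ and $\sigma_{K-1}$ are at least $e^{-4LK}$. So by Newton's identities we can compute from the moments a number $\theta_y$ between $\sigma_K/(2K\sigma_{K-1})$ and $\sigma_K/(K\sigma_{K-1})$. Then $t/(2K^2)\le\theta_y\le t/K$.

If $a_K\ge\theta_y$, then (i) is clear. Otherwise the sum in (i) is at least $t\ge K\theta_y$. The count in (ii) is at most $K+4t/\theta_y\le J$.
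\end{proof}

We now recover the summands that exceed a threshold. The tool is the following one-dimensional fact, which is proved in Appendix~\ref{app:top}.

\begin{lemma}\label{lem:top}
For each constant $b\ge1$ there is a constant $c$ such that the following holds. Let $a_1\ge a_2\ge\dots\ge0$ have sum at most $e^{2L}$, let $e^{-5L}\le\theta\le1$, and suppose that $a_{J+1}\le\theta/2$. Given $\theta$ and the power sums $\sum_ia_i^d$, $1\le d\le L^c$, to within $\exp(-L^c)$, one can compute $\max(a_j,0.6\theta)$ for all $j\le J$ to within $\exp(-L^b)$, in time $\exp(L^{O(1)})$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $\beta=\exp(-L^b)$ for a constant $b\ge2$. From the moments one can compute a random list of vectors that, with probability at least $1-e^{-2L}$, has the form $(\hat p_i)_{i\in I}$, where $I$ is a set of at most $kJ$ summands, $\|\hat p_i-p_i\|_\infty\le\beta$ for $i\in I$, and $I$ contains every $i$ such that $p_i(y)>\theta_y$ for some $y$.
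\end{lemma}

\begin{proof}
Fix $y$ and write $\theta=\theta_y$. We may assume $\theta\le1$, since otherwise no summand exceeds it. Let $\mathcal J=\{i:p_i(y)\ge\theta/4\}$ and $h=e^{-9L}$. Choose $\xi$ uniformly in $[0,\theta/10]^k$, and consider the directions
\[u_0=e_y+\xi,\qquad u_z=u_0+he_z\quad(z\in[k]).\]
In each of these directions $u$ we have $p_i(y)\le\ip{p_i,u}\le p_i(y)+\theta/5$. In particular $\ip{p_i,u}<\theta/2$ for $i\notin\mathcal J$. The power sums of the numbers $\ip{p_i,u}$ are linear combinations of parameter moments. So Lemma~\ref{lem:top} gives, in each direction, the $J$ largest of these numbers, clipped below at $0.6\theta$, to within $\eta=\beta he^{-5L}/2$.

For $i,i'\in\mathcal J$, the inequality
\[|\ip{p_i-p_{i'},u_0}|\ge h\|p_i-p_{i'}\|_\infty\]
fails with probability at most $20h/\theta\le20e^{-4L}$. To see this, fix all coordinates of $\xi$ except one where $|p_i-p_{i'}|$ is largest. So with probability at least $1-e^{-2L}/2$ the inequality holds for all $y$ and all pairs. Then an ordering of $\mathcal J$ that is nonincreasing in direction $u_0$ is nonincreasing in every direction $u_z$.

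Take a rank $j$ whose estimate in direction $u_0$ is at least $0.8\theta$. The summand $i$ of that rank has value at least $0.7\theta$ in all the directions, so it lies in $\mathcal J$ and has rank $j$ in all of them. The difference between the $j$th estimates for $u_z$ and $u_0$, divided by $h$, is therefore within $\beta e^{-5L}$ of $p_i(z)$. We obtain a list of estimates of at most $J$ distinct summands, which includes every $i$ with $p_i(y)\ge0.9\theta_y$.

It remains to merge the lists for different $y$ without counting a summand twice. Partition $\R^k$ into cubes of side $\beta$ by a uniformly shifted grid. With probability at least $1-2k^2Je^{-5L}\ge1-e^{-2L}/2$, every estimate lies in the same cube as the vector it estimates. For each cube, choose a list with the most estimates in that cube, and keep those estimates. The estimates kept belong to distinct summands. Suppose $p_i(y)>\theta_y$. Then every summand in the cube of $p_i$ has $y$-coordinate at least $0.9\theta_y$, and so is on the list for $y$. Hence the list chosen for this cube contains all of its summands, including $i$.
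\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Write $p_i=\ell_i+r_i$, where $\ell_i(y)=\min(p_i(y),\theta_y)$. The PMD $X$ can be generated in two stages. In the first, summand $i$ outputs $e_y$ with probability $r_i(y)$, and otherwise \emph{survives}. It survives with probability $1-|r_i|\ge1/L$. In the second stage, each survivor throws its ball with parameter vector
\[p_i'=\ell_i/(1-|r_i|).\]
Given the first stage, the second is a PMD $Y$. It is $(1/L)$-lazy because $1-|p_i'|\ge1-|p_i|$. Also $\E|Y|\le2Le^L$ and $p_i'(y)\le L\theta_y$.

By Lemma~\ref{lem:thr}(i), the sum of $\ell_i(y)/\theta_y\in[0,1]$ over the survivors has expectation at least $K/L$. By the Chernoff bound, with probability at least $1-ke^{-K/(8L)}$ the first stage leaves
\[\E Y_y\ge K\theta_y/(2L)\ge e^{-5L}\qquad\text{for all }y.\]
In that case $p_i'(y)/\E Y_y\le2L^2/K\le(10L)^{-8}$. So $Y$ satisfies the hypotheses of Lemma~\ref{lem:flat} with $10L$ in place of $L$.

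Now run Lemma~\ref{lem:large}. If it succeeds, then $r_i=0$ for $i\notin I$. So the first stage involves only $I$, and the parameter moments of $Y$ are
\[M(\alpha)-\sum_{i\in I}p_i^\alpha+\sum_{i\in I\text{ surviving}}(p_i')^\alpha.\]
The map $p_i\mapsto(r_i,p_i')$ is $e^{O(L)}$-Lipschitz on the set where $|p_i|\le1-1/(2L)$. Take the constant $b$ in Lemma~\ref{lem:large} large enough, and use $\hat p_i$ in place of $p_i$. We can then simulate the first stage with total variation error at most $e^{-2L}$, and compute the moments of $Y$ as accurately as Lemma~\ref{lem:flat} requires. We output the result of the first stage plus a draw from the sampler of Lemma~\ref{lem:flat}. The total error, including that of the added summands, is at most $3e^{-2L}+ke^{-K/(8L)}+e^{-10L}\le e^{-L}$.
\end{proof}

\subsection{Learning the categories with large means.}\label{sec:heavy}

\begin{lemma}\label{lem:heavy}
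Let $X$ be $\gamma$-lazy, and let $P=C_0k/(\gamma\eps)$ for a large absolute constant $C_0$. Using $\poly(P)$ samples and $\poly(P,\log n)$ time, one can find a set $A\subseteq[k]$ and a randomized map $\Psi$, computable in time $\poly(P,\log n)$, such that with probability at least $0.99$,
\[\E|X_A|\le P^{221}\qquad\text{and}\qquad\dtv\big(X,(X_A,\Psi(X_A))\big)\le\eps.\]
\end{lemma}

\begin{proof}
We start with a fact about any $\gamma$-lazy PMD with positive means. Its covariance is $\Sigma=\diag(\mu)(I-\Pi)$, where $\Pi=\diag(\mu)^{-1}\sum_ip_ip_i^\top$ has nonnegative entries and row sums at most $1-\gamma$. So $\Sigma^{-1}=\sum_{j\ge0}\Pi^j\diag(\mu)^{-1}$. Since $\Sigma$ is symmetric, we get
\begin{equation}\label{eq:prec}
\gamma\,\diag(\mu)\preceq\Sigma\preceq\diag(\mu),\qquad|(\Sigma^{-1})_{yz}|\le\frac1{\gamma\max(\mu_y,\mu_z)}.
\end{equation}

\medskip\noindent{\bf The algorithm.}
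Let $m_1=P^{100}$ and $m_2=P^{220}$. Since $\mathrm{Var}[X_y]\le\mu_y$, the empirical means give a partition $[k]=T\cup C\cup H$ such that
\[\mu_y\le2m_1\text{ on }T,\qquad m_1/2\le\mu_y\le2m_2\text{ on }C,\qquad\mu_y\ge m_2/2\text{ on }H.\]
Put $A=T\cup C$ and $U=C\cup H$. We may assume $H\neq\emptyset$. From now on $\mu$ and $\Sigma$ are the mean and covariance of $X_U$, and $\Omega=\Sigma^{-1}$. The variables $(X_y-\mu_y)/\sqrt{\mu_y}$, $y\in U$, have fourth moments at most $4$, and their covariance matrix has eigenvalues in $[\gamma,1]$. So from $\poly(P)$ samples we get an empirical mean $\hat\mu$ and an inverse empirical covariance $\hat\Omega$ with
\[|\hat\mu_y-\mu_y|\le\frac{\sqrt{\mu_y}}{m_2},\qquad|\hat\Omega_{yz}-\Omega_{yz}|\le\frac1{m_2\sqrt{\mu_y\mu_z}}.\]
All of these bounds hold with probability at least $0.99$. The map $\Psi$ draws the $H$-coordinates of $\mathcal N(\hat\mu,\hat\Omega^{-1})$, conditioned on the $C$-coordinates being $x_C$, and rounds them.

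\medskip\noindent{\bf Conditioning on $T$.}
Condition on the set $S$ of summands that land in $T$, and on where they land. Then $X_U$ is a $\gamma$-lazy PMD with parameter vectors $(p_i)_U/(1-p_i(T))$ for $i\notin S$. Each of these is within $p_i(T)$ of $(p_i)_U$ in $\ell_1$. Call the conditional mean and covariance $\mu'$ and $\Sigma'$, and let $\Omega'=(\Sigma')^{-1}$.

The entrywise $\ell_1$ norms of $\mu'-\mu$ and $\Sigma'-\Sigma$ are at most $3(|S|+\sum_ip_i(T))$. This quantity has expectation at most $12km_1$, so with probability at least $1-1/P$ it is at most $\Delta=P^{102}$. Each summand avoids $T$ with probability at least $\gamma$. So by the Chernoff bound, with probability at least $1-1/P$ we have $\gamma\mu_y/2\le\mu_y'\le\mu_y/\gamma$ for all $y\in U$. Assume that both events hold. From \eqref{eq:prec} and $\Omega'-\Omega=\Omega(\Sigma-\Sigma')\Omega'$ we get
\[|(\Omega'-\Omega)_{yz}|\le\frac{2\Delta}{\gamma^3\mu_y\mu_z}.\]
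Let $G\sim\mathcal N(\mu',\Sigma')$. Since $\Sigma'\succeq P^{98}I$, Theorem~\ref{thm:clt} shows that the conditional law of $X_U$ is within $1/P$ of $\lfloor G\rceil$.

\medskip\noindent{\bf Comparing two conditional Gaussians.}
Let $\tilde G$ be $G$ with only its $C$-coordinates rounded. Let $\nu'$ be the law of $G_H$ given $G_C$, and let $\hat\nu$ be the Gaussian from which $\Psi$ draws on input $\tilde G_C$. The gradient of $\log(d\hat\nu/d\nu')$ at $G_H$ consists of the $H$-coordinates of
\begin{align*}
v&=\Omega'(G-\mu')-\hat\Omega(\tilde G-\hat\mu)\\
&=(\Omega'-\Omega)(G-\mu')+\Omega(G-\tilde G+\mu-\mu')+(\Omega-\hat\Omega)(\tilde G-\mu)+\hat\Omega(\hat\mu-\mu).
\end{align*}
Fix $h\in H$. By the bounds above and $\mathrm{Var}[G_y]\le\mu_y/\gamma$, the $h$-coordinates of the four terms have $L^2$ norms at most
\[\frac{P^4\Delta}{\mu_h},\qquad\frac{P^4\Delta}{\mu_h},\qquad\frac{P^2\Delta}{m_2\sqrt{\mu_h}},\qquad\frac{P^2}{m_2\sqrt{\mu_h}}.\]
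Since $\mu_h\ge m_2/2$, it follows that $\mu_h\E v_h^2\le P^{-6}$. The covariance of $\hat\nu$ is $(\hat\Omega_{HH})^{-1}\preceq2\,\diag(\mu_H)$. The Gaussian logarithmic Sobolev inequality \cite{Gross} states that $\mathrm{KL}(\nu'\|\hat\nu)\le\frac12\E_{\nu'}[v_H^\top\mathrm{Cov}(\hat\nu)\,v_H]$. Averaging over $G_C$ gives
\[\E\,\mathrm{KL}(\nu'\|\hat\nu)\le\sum_{h\in H}\mu_h\E v_h^2\le P^{-5}.\]
By Pinsker's inequality, $\lfloor G\rceil$ is within $1/P$ of $(\tilde G_C,\Psi(\tilde G_C))$. Applying the central limit bound to both of these vectors, we see that conditionally $X_U$ is within $3/P$ of $(X_C,\Psi(X_C))$. Averaging over the conditioning gives total error at most $5/P\le\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}\label{sec:main}

\begin{lemma}\label{lem:est}
Let $c$ be a constant, and let $X$ be a PMD with $k,|\mu|\le e^L$. From $\exp(L^{O(1)})$ samples, in time $\exp(L^{O(1)})\poly(\log n)$, one can estimate all $M(\alpha)$ with $|\alpha|\le L^c$ to within $\exp(-L^c)$, with probability at least $0.99$.
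\end{lemma}

\begin{proof}
We have $\E\prod_y(1+u_y)^{X_y}=\prod_i(1+\ip{p_i,u})$. Let $d=|\alpha|$. The coefficient of $u^\alpha$ on the left is the mean of $\prod_y\binom{X_y}{\alpha_y}$, whose second moment is at most $\E|X|^{2d}\le(e^L+2d)^{2d}$. So for any constant $c'$, Chebyshev's inequality lets us estimate all coefficients of degree at most $L^c$ to within $\exp(-L^{c'})$. The coefficient of $u^\alpha$ in the logarithm of the right side is $(-1)^{d-1}(d-1)!\,M(\alpha)/\alpha!$. Hence $M(\alpha)$ is a polynomial of degree at most $d$ in the estimated quantities, with coefficients of absolute sum $(2d)^{O(d)}$. It remains to take $c'$ large enough.
\end{proof}

Let $X$ be $(\gamma,\rho)$-smooth. The count of category $0$ is $n-|X|$, which we observe. So we may relabel the $k+1$ categories to make $\rho(0)\ge1/(k+1)$. Then $X$ is $\frac{\gamma}{k+1}$-lazy. Apply Lemma~\ref{lem:heavy} with this laziness parameter and accuracy $\eps/3$. It returns $A$ and $\Psi$ with $\E|X_A|\le m$, for an explicit $m=\poly(k/(\gamma\eps))$. It now suffices to sample $X_A$ to within $\eps/3$.

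Choose $L=O(\log(k/\eps)/\gamma)$ large enough that $2/\gamma\le L$ and $\max(k+1,2m/\gamma,3/\eps)\le e^L$. Estimate the moments of $X_A$ by Lemma~\ref{lem:est}. There are two cases.

\begin{itemize}
\item Suppose $n\ge2m/\gamma$. Since $\gamma n\rho(A)\le\E|X_A|\le m$, we have $\rho(A)\le1/2$. Each summand then lands outside $A$ with probability at least $\gamma/2$. So $X_A$ is $L$-tame, and Proposition~\ref{prop:core} applies.

\item Suppose $n<2m/\gamma$. Merge all categories outside $A$, including $0$, into one category $*$, in each $p_i$ and in $\rho$. Let $Y$ be the PMD with coordinates $A\cup\{*\}$ and parameter vectors $q_i=p_i-\gamma\rho\ge0$. Since $|q_i|=1-\gamma$ and $n\le e^L$, it is $L$-tame. Each coordinate of $q_i$ is a known affine function of $(p_i)_A$. So a parameter moment of $Y$ of degree $d$ is a linear combination of $n$ and parameter moments of $X_A$ of degree at most $d$, with coefficients of absolute sum at most $(k+2)^d$. Hence we can sample $Y$ by Proposition~\ref{prop:core}. Adding $n-|Y|$ independent balls drawn from $\rho$, and then discarding coordinate $*$, turns $Y$ into $X_A$.
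\end{itemize}

In both cases we sample $X_A$ to within $e^{-L}\le\eps/3$ in time $\exp(L^{O(1)})$. Applying $\Psi$ completes the proof. \qed

\section{Lower bounds}

\subsection{Hardness of proper learning.}

The idea is that a Gaussian can be sampled from its covariance alone, while a PMD close to it supplies a completely positive factorization.

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Let $\mathcal K$ be the convex hull of the matrices $qq^\top$, where $q$ ranges over probability vectors in $\R^k$. We view it in the affine space of symmetric matrices whose entries sum to $1$, with the Frobenius norm. Its members have norm at most $1$. It contains the simplex with vertices $e_ye_y^\top$ and $(e_y+e_z)(e_y+e_z)^\top/4$ for $y<z$, and hence a ball of radius $k^{-O(1)}$ around the centroid of that simplex.

By the Motzkin--Straus theorem \cite{MS}, if a graph has adjacency matrix $A$ and clique number $\omega$, then $\max_{B\in\mathcal K}\ip{A,B}=1-1/\omega$. We also use a theorem of Liu \cite[Proposition~2.8]{Liu}, restated in \cite{Gharibian}. For a convex body of polynomially bounded radius that contains a known ball of inverse polynomial radius, it reduces linear optimization with inverse polynomial error, in polynomial time, to membership with inverse polynomial error. So it suffices to solve the following problem for $\beta=k^{-O(1)}$: given $B$ in the affine space, accept if $B\in\mathcal K$, and reject if $B$ is farther than $\beta$ from $\mathcal K$.

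Reject if $B$ has a negative entry. Otherwise put $\delta=\beta/(100k)$ and $B'=(1-\delta)B+\delta I/k$. Let $1/\eps=\lceil C_1k/\delta\rceil$ for a large constant $C_1$, and let $n=2^{k/\eps}$. Define
\[\mu=\tfrac n2B'\mathbf 1,\qquad\Sigma=\diag(\mu)-\tfrac n4B'.\]
Since $B'$ is symmetric and entrywise nonnegative, $B'\preceq\diag(B'\mathbf 1)$. Hence $\Sigma\succeq\frac{n\delta}{4k}I$. Run the learner for $\mathcal T(k^2/\eps^2)$ steps on draws from $\lfloor\mathcal N(\mu,\Sigma)\rceil$. Accept if it outputs a PMD $\hat X$ whose parameter vectors satisfy
\[\|\hat B-B'\|_F\le\delta,\qquad\text{where }\hat B=\frac4n\sum_i\hat p_i\hat p_i^\top.\]

Suppose we accept. The matrix $\hat B$ is a multiple of a member of $\mathcal K$. The multiplier is the sum of the entries of $\hat B$, which is within $k\delta$ of $1$. So $B$ is within $(k+3)\delta\le\beta$ of $\mathcal K$.

Conversely, suppose $B\in\mathcal K$. Then $B'\in\mathcal K$, so by Carath\'eodory's theorem $B'$ is a convex combination $\sum_{j\le k^2}\alpha_jq_jq_j^\top$. Choose nonnegative integers $n_j$ with $|n_j-\alpha_jn|\le1$ and $\sum_jn_j=n$. Let $X$ have $n_j$ summands with parameter vector $q_j/2$. It is $\frac12$-lazy, and its mean and covariance differ from $\mu$ and $\Sigma$ by at most $k^2$ in each entry. By Theorem~\ref{thm:clt} and Pinsker's inequality for the two Gaussians, our draws are within $\poly(k/\eps)\,n^{-1/20}$ of draws from $X$. The learner sees at most $2^{(k/\eps)^{2/3}}$ of them. So for large $k$, with probability at least $0.8$, it outputs $\hat X$ with $\dtv(X,\hat X)\le\eps$.

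Let $v=e_y$ or $v=e_y+e_z$ with $y\ne z$. Both $\ip{v,X}$ and $\ip{v,\hat X}$ are sums of independent Bernoulli variables, and the first has variance between $n\delta/(5k)$ and $n$. The second has variance at least $1/\eps^2$. Otherwise it would put mass $3/4$ on an interval of length $4/\eps$, where the first has mass $o(1)$. By the Berry--Esseen theorem, the normal laws with the means and variances of these two sums are within $O(\eps)$ in Kolmogorov distance. So the two means, and the two variances, differ by $O(\eps n)$. Since $\sum_i\hat p_i\hat p_i^\top=\diag(\E\hat X)-\mathrm{Cov}(\hat X)$, every entry of $\hat B-B'$ is $O(\eps)$, and we accept. Repetition makes the error probability negligible.
\end{proof}

\subsection{Lower bound for fixed statistics.}

We build a PMD whose summands each choose between the two ends of an edge of a graph. The counts then reveal a random flow only up to integer circulations. We hide a fractional circulation in this flow. Its value around one cycle can be read off only once its values on many other paths are known.

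\begin{proof}[Proof of Theorem~\ref{thm:stat}]
It suffices to treat $\gamma=0$. Indeed, rethrowing each ball with probability $\gamma$ is a fixed randomized map on count vectors. It moves a PMD of order $n$ by at most $\gamma n\le4/k$, and we may replace each $f$ by its average under this map. Below we obtain total variation distance $1-o(1)$, which leaves room for this loss.

\medskip\noindent{\bf The construction.}
Let $\ell=\lfloor\sqrt k\rfloor$ and $W=\ell/\log^2\ell$. Take a directed cycle on $\ell$ vertices, called the \emph{rim}. Join a hub to each rim vertex by a directed path of $\ell$ edges, called a \emph{spoke}. The hub is category $0$, and the other $\ell^2$ vertices are categories in $[k]$. Let $E$ be the edge set. For $a\in\R^E$, let $\partial a$ be the vector of net inflows at the vertices other than the hub. Let $\mathcal C=\ker\partial$ be the space of circulations, let $\Lambda=\mathcal C\cap\Z^E$, and let $r\in\Lambda$ be the indicator of the rim. The $\ell$ fundamental cycles of a spanning tree form a basis of $\Lambda$. So each point of the torus $\mathcal C/\Lambda$ has a representative with $\|\theta\|_\infty\le\ell$.

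For $\theta\in\mathcal C$ with $\|\theta\|_\infty\le\ell+1$, let $Z^\theta\in\Z^E$ have independent coordinates with
\[\Pr[Z^\theta_e=j]\propto\exp\big(-(j+\theta_e)^2/(2W)\big).\]
Put $q=e^{-1/(2W)}$. Jacobi's triple product identity states that
\[\sum_{j\in\Z}q^{j^2}t^j=\prod_{m\ge1}(1-q^{2m})(1+q^{2m-1}t)(1+q^{2m-1}/t).\]
So $Z^\theta_e$ has the law of $\sum_m(\xi_m-\xi_m')$, where $\xi_m$ and $\xi_m'$ are independent Bernoulli variables with odds $q^{2m-1}e^{-\theta_e/W}$ and $q^{2m-1}e^{\theta_e/W}$. Discarding the terms with $m>\ell^2$ on all edges changes the law of $Z^\theta$ by at most $e^{-W}$.

Associate with $\xi_m$ a summand that chooses the head of $e$ if $\xi_m=1$ and the tail otherwise. Do the same for $\xi_m'$ with head and tail exchanged. This defines a PMD $X^\theta$ of order $n=2\ell^2|E|\le4k^2$. It is within $e^{-W}$ of $x_0+\partial Z^\theta$, where $x_0$ does not depend on $\theta$.

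We use the following consequence of Poisson summation. A one-dimensional normal density of variance at least $W/2$, summed over any translate of $\Z$, gives $1\pm e^{-W}$.

\medskip\noindent{\bf $X^\theta$ and $X^{\theta+r/2}$ are far apart.}
Call $a\in\R^E$ \emph{balanced} if its average over the rim, and its average over each spoke, lie in $(-1/8,1/8)$. Completing the square gives $\E\exp(\lambda(Z_e^\theta+\theta_e))\le(1+3e^{-W})e^{\lambda^2W/2}$ for all real $\lambda$. So $Z^\theta+\theta$ is balanced except with probability at most $3(\ell+1)e^{-\ell/(128W)}=o(1)$.

Suppose that $a\in\Z^E+\theta$ and $a'\in\Z^E+\theta+r/2$ are balanced and $\partial a=\partial a'$. The circulation $a-a'$ is constant along each spoke. That constant is an integer of absolute value less than $1/4$, so it is zero. Hence $a-a'$ is constant along the rim. This constant lies in $\Z+\frac12$ and has absolute value less than $1/4$, which is impossible. Since $\partial Z^\theta=\partial(Z^\theta+\theta)$, we conclude that $\dtv(X^\theta,X^{\theta+r/2})=1-o(1)$, uniformly in $\theta$.

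\medskip\noindent{\bf A fixed statistic rarely distinguishes them.}
Fix $f\in\mathcal F$, let $\varphi$ be the density of $\mathcal N(0,WI)$ on $\R^E$, and put
\[F(\theta)=\sum_{j\in\Z^E}f(x_0+\partial j)\,\varphi(j+\theta).\]
This is a function on $\mathcal C/\Lambda$, and $|F(\theta)-\E f(X^\theta)|\le e^{-W/2}$. Let $\Pi$ be the orthogonal projection onto $\mathcal C$. Define $F_1$ in the same way as $F$, using the density of $\mathcal N(0,WI-\frac W2\Pi)$. That density is an average of translates of the density of $\mathcal N(0,\frac W2I)$, so $|F_1|\le2$. Moreover $F(\theta)=\E F_1(\theta+\zeta)$ for $\zeta\sim\mathcal N(0,\frac W2\Pi)$.

The characters of $\mathcal C/\Lambda$ are $e^{2\pi i\ip{\omega,\theta}}$, where $\omega\in\mathcal C$ has integer inner product with every member of $\Lambda$. The Fourier coefficients satisfy
\[\hat F(\omega)=e^{-\pi^2W\|\omega\|^2}\hat F_1(\omega).\]
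Only those $\omega$ with $\ip{\omega,r}$ odd contribute to $F(\theta)-F(\theta+r/2)$. We claim that all of them have $\|\omega\|^2\ge1/(8\sqrt\ell)$.

Number the rim vertices cyclically. Let $\omega_v$ be the value of $\omega$ on the rim edge from $v$ to $v+1$. Let $t_v$ be the sum of $\omega$ along the spoke to $v$, and let $d_v=\mathrm{dist}(t_v,\Z)$. That spoke contributes at least $d_v^2/\ell$ to $\|\omega\|^2$. Since $t_v+\omega_v-t_{v+1}\in\Z$, the numbers $s_v=t_1+\omega_1+\dots+\omega_{v-1}$ satisfy $\mathrm{dist}(s_v,\Z)=d_v$. Also $|s_{\ell+1}-s_1|=|\ip{\omega,r}|\ge1$. The function $\mathrm{dist}(\cdot,\Z)$ is $1$-Lipschitz and has integral $1/4$ over each unit interval. Hence
\[\frac14\le\sum_v|\omega_v|(d_v+|\omega_v|)\le2\sqrt\ell\sum_v\Big(\omega_v^2+\frac{d_v^2}\ell\Big)\le2\sqrt\ell\,\|\omega\|^2,\]
as claimed. By Parseval's identity, for uniformly random $\theta\in\mathcal C/\Lambda$,
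\[\E_\theta\,|F(\theta)-F(\theta+r/2)|^2\le16\exp\big(-2\sqrt\ell/\log^2\ell\big).\]
Since $\sqrt\ell\sim k^{1/4}$, Markov's inequality and a union bound over $\mathcal F$ show that, for a $1-o(1)$ fraction of $\theta$, the pair $X^\theta,X^{\theta+r/2}$ has the required properties.
\end{proof}

\section{Conclusion and open problems}

A small amount of noise on each summand brings the time needed to learn a PMD down to quasi-polynomial in the dimension, with a sample size independent of $n$. The hypothesis must be improper unless NP has randomized quasi-polynomial algorithms.

Three questions remain. The first is whether polynomial time is possible for constant $\gamma$; we do not know how to achieve even polynomial sample size together with quasi-polynomial time. The second is whether a hypothesis that also evaluates probabilities can be learned as quickly. The third is the complexity of learning without noise. Theorem~\ref{thm:stat} does not exclude an efficient algorithm in that case, but such an algorithm cannot rely only on the averages of statistics chosen in advance.

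\appendix

\section{Recovering the largest values from power sums: Proof of Lemma~\ref{lem:top}}\label{app:top}

As in Graeffe's root-finding method, we raise the values to a high power. Pad the sequence with zeros if necessary. Put $\eta=\exp(-L^b-3L)$, $\delta=\eta^J/(J+3)$, and
\[x_i=\big(a_i/(0.6\theta)\big)^m.\]
Then $\sum_{i>J}x_i\le2e^{7L}(5/6)^{m-1}$, which is at most $\delta$ for a suitable $m=L^{O(1)}$. The first $J$ power sums of the $x_i$ are rescaled power sums of the $a_i$ of degree at most $mJ$, and they are at most $\exp(L^{O(1)})$. So for $c$ large enough, Newton's identities give estimates $\tilde\sigma_j$ within $\delta$ of $\sigma_j(x_1,x_2,\dots)$ for $1\le j\le J$. Let $\tilde\sigma_0=1$, and define
\[F(z)=\prod_{i\le J}(z-x_i),\qquad\tilde F(z)=\sum_{j=0}^J(-1)^j\tilde\sigma_jz^{J-j}.\]
We have $\sigma_j(x_1,x_2,\dots)=\sum_{l\ge0}\sigma_{j-l}(x_1,\dots,x_J)\,\sigma_l(x_{J+1},\dots)$, and $\sigma_l(x_{J+1},\dots)\le\delta^l/l!$. So on a circle $|z|=r\ge1$,
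\[|\tilde F(z)-F(z)|\le(e^\delta-1)\prod_{i\le J}(r+x_i)+J\delta r^J<\eta^J\prod_{i\le J}(r+x_i).\]
If $|r-x_i|\ge\eta(r+x_i)$ for all $i\le J$, then the right side is at most $|F(z)|$. By Rouch\'e's theorem, $F$ and $\tilde F$ then have the same number of roots of modulus greater than $r$. The excluded values of $\log r$ lie in $J$ intervals, each of length at most $5\eta$. Hence, if $r_j$ is the $j$th largest modulus of a root of $\tilde F$,
\[|\log\max(r_j,1)-\log\max(x_j,1)|\le5J\eta.\]
Since $a_j\le e^{2L}$, the number $0.6\theta\cdot\max(r_j,1)^{1/m}$ is within $6J\eta e^{2L}\le\frac12\exp(-L^b)$ of $\max(a_j,0.6\theta)$. Finally, the roots of a rational polynomial can be approximated in time polynomial in its bit length and the number of bits of accuracy. This gives the required estimates within the stated time. \qed

\end{document}
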